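# Exact exponents for Bounded Degree Vertex Deletion and Defective Coloring, without the ETH

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In **Bounded Degree Vertex Deletion** (BDD) we are given an $n$-vertex graph $G$ and integers $\Delta,k$. We ask whether deleting at most $k$ vertices leaves maximum degree at most $\Delta$.

In **Defective Coloring** with $\chi\ge2$ colors ($\mathrm{DC}_\chi$) we are given $G$ and $\Delta$. We ask for a *$(\chi,\Delta)$-coloring*, that is, a $\chi$-coloring in which every vertex has at most $\Delta$ neighbors of its own color.

We write tw, pw, td, fvs and vc for treewidth, pathwidth, tree-depth, feedback vertex set number and vertex cover number.

### 1.1 Previous results

Given a tree decomposition of width $w$, dynamic programming solves BDD in time $(\Delta+2)^w n^{O(1)}$ [15] and $\mathrm{DC}_\chi$ in time $(\chi(\Delta+1))^w n^{O(1)}$ [10]. For unbounded $\Delta$ these bounds have the form $f(w)\,n^{w+O(1)}$. Lampis and Vasilakis [10] proved three lower bounds for both problems.

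1. Under the SETH, for fixed $\Delta\ge1$ and $\chi\ge2$, the bases $\Delta+2$ and $\chi(\Delta+1)$ are optimal, even for pathwidth.
2. Under the ETH, there is no $f(\mathrm{td})\,n^{o(\mathrm{td})}$ algorithm.
3. Under the ETH, there is no $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$ algorithm.

They asked whether time $n^{o(\mathrm{fvs})}$ can be excluded for BDD and $\mathrm{DC}_2$. Both are W[1]-hard for fvs [3,7], by reductions that increase the parameter superlinearly. For $\chi\ge3$, $\mathrm{DC}_\chi$ is fixed-parameter tractable for fvs [3]. Tight bounds for related packing problems were recently derived from the ETH and SETH [4].

Preprints of OpenAI and Anthropic from autumn 2026 solve SAT of every fixed clause width in subexponential time, refuting the ETH and SETH (see [12,13]). The reductions behind items 1 and 3 start from constraints of fixed width, so they no longer give evidence of optimality. Item 2 is proved by a reduction from Clique and remains meaningful.

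We use the following hypotheses, all open to my knowledge. Here $\nu$ is the number of variables and $\sigma$ is the formula size.

- **CNF-SETH** [5]: for no $\delta>0$ is CNF-SAT, with unbounded clause width, solvable in time $(2-\delta)^\nu\sigma^{O(1)}$.
- **Formula-SETH**: the same statement for arbitrary formulas over $\wedge,\vee,\neg$.
- **pw-SETH** [9]: for no $\delta>0$ is 3-SAT solvable in time $(2-\delta)^w\sigma^{O(1)}$, given a width-$w$ path decomposition of the primal graph.
- **$k\times k$ Clique Hypothesis** [14]: no $2^{o(k\log k)}$-time algorithm decides whether a graph on $[k]\times[k]$ has a clique meeting every row.

The SETH implies the CNF-SETH, which implies both the Formula-SETH and the pw-SETH. The ETH implies the fourth hypothesis [11]. None of our proofs uses the new SAT algorithms.

### 1.2 New results

Let $\Pi$ be BDD or $\mathrm{DC}_\chi$ for a fixed $\chi\ge 2$. Put $\theta=2$ for BDD and $\theta=\chi$ for $\mathrm{DC}_\chi$. Except in Theorem 3, $\Delta$ is part of the input.

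**Theorem 1 (faster algorithms).** Given a tree decomposition of width $w$, $\Pi$ can be solved in time $w^{O(w)}\,n^{w/\theta+O(1)}$.

**Theorem 2 (matching lower bounds).** Fix an integer $p>\theta$ and $\varepsilon>0$.

- **(a)** If $\Pi$ can be solved in time $O(n^{p/\theta-\varepsilon})$ on graphs with $\mathrm{td}\le p+2\theta+27$, then the CNF-SETH is false.
- **(b)** If BDD or $\mathrm{DC}_2$ can be solved in time $O(n^{p/2-\varepsilon})$ on graphs with $\mathrm{fvs}\le p+4$, then the Formula-SETH is false.

Moreover, with $p$ part of the input:

- **(c)** Clique, Dominating Set and Weighted Formula Satisfiability with solution size $p$ reduce in polynomial time to BDD and to $\mathrm{DC}_2$ on graphs with $\mathrm{fvs}\le p+4$. In particular, both problems are W[SAT]-hard for fvs.

Under the CNF-SETH, the optimal exponent of $n$ is therefore $w/\theta\pm O(1)$ for each $w\in\{\mathrm{tw},\mathrm{pw},\mathrm{td}\}$. For BDD and $\mathrm{DC}_2$ it is also $\mathrm{fvs}/2\pm O(1)$. Parts (b) and (c) answer the question of [10].

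**Theorem 3 (an equivalence for fixed $\Delta$).** Fix $\Delta\ge1$ and $\chi\ge2$. For inputs given with a path decomposition of width $w$, the following are equivalent.

1. The pw-SETH is false.
2. For some $\varepsilon>0$, BDD can be solved in time $(\Delta+2-\varepsilon)^wn^{O(1)}$.
3. For some $\varepsilon>0$, $\mathrm{DC}_\chi$ can be solved in time $(\chi(\Delta+1)-\varepsilon)^wn^{O(1)}$.

This replaces the SETH in the pathwidth theorems of [10] by a hypothesis that is both necessary and sufficient. Lampis [9] proved the corresponding equivalences for Independent Set and Coloring, which are the cases $\Delta=0$.

**Theorem 4 (vertex cover).** Suppose BDD can be solved in time $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$. Then the $k\times k$ Clique Hypothesis is false. Also, for every $\varepsilon>0$, satisfiability of formulas of size $O(\nu^{2-\varepsilon})$ can be decided in time $2^{o(\nu)}$.

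One of the six lower bounds in [10] is not strengthened here: $\mathrm{DC}_\chi$ parameterized by vertex cover.

**Sources of ideas.** Checking equality by sums of squares goes back to Behrend [2], whose sets were used for consistency checks in [1]. Our selection gadgets for BDD adapt those of [10]. The graphs $H_i$ and the cloning gadget follow [3]. Encoding a dynamic program as a formula of small width follows [8,9]. The use of lines in Section 5 is inspired by codes with disjoint recovery sets [6].

## 2. Proof of Theorem 1

Assume $w\ge1$. Every induced subgraph $G[U]$ has at most $w|U|$ edges. Hence
$$
G[U]\text{ has at most }\frac{2w|U|}{\Delta+1}\text{ vertices of degree greater than }\Delta. \tag{1}
$$

**Defective Coloring.** Let $U_0=V(G)$, and let $U_i$ consist of the vertices of degree greater than $\Delta$ in $G[U_{i-1}]$. Each set $U_{i-1}\setminus U_i$ induces maximum degree at most $\Delta$. By (1),
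$$|U_\chi|\le n\,\bigl(2w/(\Delta+1)\bigr)^\chi .$$
So if $\Delta+1>2wn^{1/\chi}$, then $U_\chi=\emptyset$ and the answer is yes. The answer is also yes if $\chi>w$. Otherwise the algorithm of [10], which allows $\Delta$ in the input, takes time
$$(\chi(\Delta+1))^wn^{O(1)}\le(2w^2)^w\,n^{w/\chi+O(1)}.$$

**Vertex deletion.** Deleting all vertices of degree greater than $\Delta$ is feasible. By (1) we may therefore assume $k<2wn/(\Delta+1)$. Then $s=\min(k,\Delta)$ satisfies $s\le\sqrt{2wn}$.

Run a dynamic program on a nice tree decomposition. A state records:

- the deleted vertices of the bag;
- the number of deleted forgotten vertices, which is at most $k$;
- for each kept vertex of the bag, the number of its forgotten neighbors that are kept (if $s=\Delta$) or deleted (if $s<\Delta$).

In a solution the last numbers never exceed $s$, so we discard states in which they do. When a vertex is forgotten, all its neighbors are in the bag or already forgotten, so its degree condition can be checked.

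At a join node, fix the deleted vertices of the bag. The new table is a truncated sumset of two subsets of $\{0,\dots,s\}^{w+1}\times\{0,\dots,k\}$. One fast polynomial multiplication computes it in time $(2s+1)^{w+1}n^{O(1)}$. The total time is $2^{w+1}(2s+1)^{w+1}n^{O(1)}=w^{O(w)}n^{w/2+O(1)}$. ∎

## 3. Proof of Theorem 2

We give every leaf of a formula its own copy of the entire assignment. Only $p+2$ counters are needed to force all these copies to agree.

### 3.1 Token trees

A *token tree* is a rooted tree of AND nodes and OR nodes in which all leaves are AND nodes. Some non-root leaves are *tokens*. Each token is labeled by a *counter* from a set $Z$, and each $z\in Z$ has a capacity $b_z\ge0$.

A set $A$ of nodes is *closed* if it contains the root, all children of each AND node in $A$, and at least one child of each OR node in $A$. It is *feasible* if, for every $z$, it contains at most $b_z$ tokens labeled $z$.

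A *run* is a minimal closed set. It is a subtree that contains exactly one child of each of its OR nodes. Every feasible closed set contains a feasible run.

We consider $\wedge/\vee$ formulas of unbounded fan-in whose variables range over $\{0,\dots,R-1\}$, where $R\ge2$. Their leaves are *atoms* "$y\in S$" with $S\ne\emptyset$.

**Lemma 5.** Let $F$ be such a formula with $ps$ variables, $\sigma$ nodes and depth $d$. There is a token tree with $p+2$ counters, height at most $2d+4$, and
$$O\bigl(ps\,\sigma^{s+2}(R^{s+1}+R^3)\bigr)$$
nodes that has a feasible run if and only if $F$ is satisfiable. It can be built in time near-linear in this bound.

*Proof.* Let $M$ be the number of atom occurrences, and put $W=MR$. Index the variables by pairs $(i,t)$ with $i\in[p]$ and $0\le t<s$. The counters are $1,\dots,p,\alpha,\beta$. For $0\le x<R$ define the following vectors, whose other coordinates are zero.

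| | counter $i$ | counter $\alpha$ | counter $\beta$ |
|---|---|---|---|
| $\lambda_{i,t}(x)$ | $xW^t$ | $(R-1-x)W^t$ | $x^2$ |
| $\mu_{i,t}$ | $(R-1)W^t$ | $(R-1)W^t$ | $(R-1)^2$ |

Thus $0\le\lambda_{i,t}(x)\le\mu_{i,t}$. The capacity vector is $b=M\sum_{i,t}\mu_{i,t}$.

A *copy* is an AND node with one OR child for each variable $(i,t)$. This OR node has one AND child for each value $x$. The children of that AND node are tokens, with multiplicities $\lambda_{i,t}(x)$. A run through a copy selects an assignment $\mathbf x$ and collects the token vector
$$\Lambda(\mathbf x)=\sum_{i,t}\lambda_{i,t}(x_{i,t}).$$

The *master* is built in the same way with multiplicities $M(\mu_{i,t}-\lambda_{i,t}(x))$. When it selects $\mathbf y$, it collects $b-M\Lambda(\mathbf y)$.

For a subformula $g$ with $M_g$ atom occurrences, define a tree $T_g$ as follows.

- If $g$ is the atom "$y_{i,t}\in S$", take a copy and remove the options outside $S$ for variable $(i,t)$.
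- If $g$ is a conjunction, take an AND node above the trees of its children.
- If $g$ is a disjunction, take an OR node. For each child $g'$ of $g$, give it an AND child lying above $T_{g'}$ and $M_g-M_{g'}$ unrestricted copies.

By induction, every run of $T_g$ passes through exactly $M_g$ copies. Also by induction, $T_g$ has a run in which all copies select $\mathbf y$ if and only if $\mathbf y$ satisfies $g$.

The final tree is an AND node above $T_F$ and the master. Consider a run whose copies select $\mathbf x^1,\dots,\mathbf x^M$ and whose master selects $\mathbf y$. It is feasible exactly when
$$\sum_{j=1}^M\Lambda(\mathbf x^j)\le M\Lambda(\mathbf y). \tag{2}$$
This holds if all $\mathbf x^j$ equal $\mathbf y$. It remains to prove the converse.

Assume (2), and put $e_{i,t}=\sum_jx^j_{i,t}-My_{i,t}$. Then $|e_{i,t}|<W$. Counter $i$ gives $\sum_te_{i,t}W^t\le0$, while counter $\alpha$ gives $\sum_i\sum_te_{i,t}W^t\ge0$. So $\sum_te_{i,t}W^t=0$ for every $i$.

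For fixed $i$, a nonzero $e_{i,t}$ with least $t$ would be divisible by $W$, which is impossible. Hence $\sum_j\mathbf x^j=M\mathbf y$. Counter $\beta$ now gives
$$\sum_j\|\mathbf x^j-\mathbf y\|^2=\sum_j\|\mathbf x^j\|^2-M\|\mathbf y\|^2\le0.$$
Thus all $\mathbf x^j$ equal $\mathbf y$.

There are at most $M+\sigma M\le2\sigma^2$ copies. Each has height 3 and $O(psR(W^s+R^2))$ nodes. The master is at most $M$ times as large as an unrestricted copy. Each level of $F$ adds at most two levels to the tree. The size and height bounds follow. ∎

For the next two subsections, fix a token tree of height $h$. Let $L$ be its number of nodes plus $|Z|$. We may assume $b_z\le L$. Define
$$a_g=\begin{cases}(\text{number of children of }g)-1&\text{if }g\text{ is an OR node},\\ 1&\text{if }g\text{ is a token},\\ 0&\text{otherwise.}\end{cases}$$

### 3.2 Simulation by vertex deletion

**Lemma 6.** Existence of a feasible run reduces to BDD on a graph with $O(L^2)$ vertices, $\mathrm{fvs}\le|Z|$ and $\mathrm{td}\le|Z|+3h+5$.

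*Proof.* Put $\Delta=L+2$, and let $k$ be the number of nodes. Build the following graph.

- For every node $g$, create a path $g^-g^0g^+$. Attach $\Delta-1$ leaves to $g^0$ and $\Delta-1-a_g$ leaves to $g^+$.
- Join $g^+$ to $f^-$ for every child $f$ of $g$.
- For every counter $z$, create a vertex $z$ with $\Delta-b_z$ leaves. Join it to $g^+$ for all tokens $g$ labeled $z$.
- Create a vertex $\rho$ with $\Delta$ leaves, and join it to $g^-$ for the root $g$.

Given a feasible run $A$, delete $g^-$ for $g\in A$ and $g^+$ for $g\notin A$. Then $\rho$, every $g^0$ and every kept $g^+$ have degree $\Delta$. The counters have degree at most $\Delta$ by feasibility. All other vertices have degree at most 2.

Conversely, consider a solution. Each $g^0$ has degree $\Delta+1$, and the $k$ closed neighborhoods $N[g^0]$ are disjoint. So exactly one vertex of each is deleted, and nothing else is deleted.

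Let $A=\{g: g^-\text{ is deleted}\}$. The vertex $\rho$ forces the root into $A$. If $g\in A$, then $g^0$, $g^+$ and the leaves of $g^+$ are kept, so at most $a_g$ further neighbors of $g^+$ are kept. Hence $A$ is closed. The degree bounds at the counters make it feasible.

Removing $Z$ leaves isolated vertices and a tree of height at most $3h+4$ rooted at $\rho$. This gives both parameter bounds. ∎

### 3.3 Simulation by coloring

Let $\Delta\ge1$. Put $H_1=K_1$, and obtain $H_{i+1}$ from $\Delta+1$ disjoint copies of $H_i$ by adding a universal vertex, the *apex*. The graph $H_i$ has at most $2(\Delta+1)^{i-1}$ vertices, tree-depth at most $i$, and a proper $i$-coloring.

It has no $(i-1,\Delta)$-coloring. This follows by induction, since the color of the apex must be absent from one of the $\Delta+1$ copies.

The *palette* is a clique $u_1,\dots,u_\chi$ in which each $u_c$ is completely joined to $\Delta$ private copies of $H_\chi$. It has $O(\Delta^\chi)$ vertices.

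In a $(\chi,\Delta)$-coloring, every copy of $H_\chi$ uses all colors. So $u_c$ has $\Delta$ neighbors of its own color in its private copies, and no other neighbor can share its color. After renaming colors, $u_c$ has color $c$. The palette does have such a coloring: color each private copy of $u_c$ properly, with color $c$ on its apex.

The palette provides two operations.

- To give $v$ the *list* $S$, join it to all $u_c$ with $c\notin S$.
- To give $v$ *capacity $a$ in color $c$*, attach $\Delta-a$ new neighbors with list $\{c\}$. If $v$ has color $c$, then at most $a$ of its other neighbors may have color $c$. Otherwise the new vertices impose no restriction.

**Lemma 7.** Existence of a feasible run reduces to $\mathrm{DC}_\chi$ on a graph with $O(L^\chi)$ vertices and $\mathrm{td}\le|Z|+2\chi+h+2$. For $\chi=2$, this graph has $\mathrm{fvs}\le|Z|+2$.

*Proof.* The construction works for any $\Delta\ge1$ that is at least all $a_g$ and $b_z$. Here we take $\Delta=L+2$.

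Insert one-child AND nodes above tokens where needed, so that every token has even depth. Put $c(g)=1$ at even depth and $c(g)=2$ at odd depth. Take the tree itself and a palette, and proceed as follows.

- Give the root the list $\{1\}$ and every other node the list $\{1,2\}$.
- Give every non-leaf $g$ capacity $a_g$ in color $c(g)$.
- For each counter $z$, add a vertex with list $\{1\}$ and capacity $b_z$ in color 1. Join it to the tokens labeled $z$.

Given a $(\chi,\Delta)$-coloring, let $A$ be the set of nodes $g$ colored $c(g)$. A child of $g\in A$ lies outside $A$ exactly when it has the same color as $g$. The capacities therefore make $A$ closed and feasible.

Conversely, given a feasible run, color its nodes $c(g)$ and all other nodes $3-c(g)$. The only monochromatic tree edges join an OR node $g$ of the run to its $a_g$ unchosen children. A token shares the color of its counter exactly when it belongs to the run. So all degree bounds hold.

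Removing $Z$ and $u_1,\dots,u_\chi$ leaves copies of $H_\chi$, isolated vertices, and a tree of height at most $h+1$. Since $H_2$ is a star, the parameter bounds follow. ∎

### 3.4 Completing the proof

**Parts (a) and (b).** Decrease $\varepsilon$ so that $p/\theta-\varepsilon>1$. Fix an integer $s\ge\max\{2,\,p/(\theta\varepsilon)\}$.

Take a Boolean formula with $\nu$ variables and size $\sigma$, and push its negations to the leaves. Group the variables into $ps$ blocks of $r=\lceil\nu/(ps)\rceil$ bits, padding if necessary, and put $R=2^r$. Every literal becomes an atom. Lemma 5 gives a token tree with
$$L\le\sigma^{O(1)}\,2^{(1+1/s)\nu/p}.$$

Lemma 6 or 7 gives an equivalent instance of $\Pi$ with $O(L^\theta)$ vertices, constructible in time near-linear in that bound. If $\theta=2$, then $\mathrm{fvs}\le p+4$. If the formula is a CNF, then $h\le8$, so $\mathrm{td}\le p+2\theta+27$.

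The assumed algorithm decides satisfiability in time
$$\sigma^{O(1)}\,2^{(1+1/s)(1-\theta\varepsilon/p)\nu}.$$
The coefficient of $\nu$ is at most $1-(\theta\varepsilon/p)^2<1$, as required.

**Part (c).** Take $s=1$. Let $y_1,\dots,y_p$ range over the vertices of the input graph, or over the variables of the input formula. Trivial instances aside, use the following formulas.

- For Clique, use $\bigwedge_{i<j}\bigvee_{(u,v):\,uv\in E}(y_i=u\wedge y_j=v)$.
- For Dominating Set, use $\bigwedge_v\bigvee_i(y_i\in N[v])$.
- For Weighted Formula Satisfiability, replace each literal $x_v$ by $\bigvee_i(y_i=v)$ and each literal $\neg x_v$ by $\bigwedge_i(y_i\ne v)$. Then conjoin $\bigwedge_{i<j}\bigwedge_v(y_i\ne v\vee y_j\ne v)$.

With $s=1$, the constructions of Lemmas 5–7 take polynomial time and give $\mathrm{fvs}\le p+4$. ∎

## 4. Proof of Theorem 3

In this section $\Delta\ge1$ and $\chi\ge2$ are constants. We treat both problems together.

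The *labels* are keep and delete for BDD, and $1,\dots,\chi$ for $\mathrm{DC}_\chi$. A labeling is *good* if every vertex not labeled delete has at most $\Delta$ neighbors with its own label.

A *state* is a pair $(c,a)$, where $c$ is a label and $0\le a\le\Delta$, with $a=0$ if $c=\text{delete}$. The number $B$ of states is $\Delta+2$ or $\chi(\Delta+1)$, respectively. We show that $\Pi$ has a $(B-\varepsilon)^wn^{O(1)}$ algorithm for some $\varepsilon>0$ if and only if the pw-SETH is false.

### 4.1 Adding local constraints

A *constraint* on a graph $J$ consists of a set of $O(1)$ vertices, its *scope*, and a nonempty set of allowed labelings of the scope. Each vertex of $J$ is *owned* by exactly one constraint whose scope contains it.

A labeling $\ell$ *satisfies* a constraint if there is an allowed labeling $\tau$ such that every $v$ in the scope meets one of these conditions:

- $\ell(v)=\tau(v)$;
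- $\ell(v)=\text{delete}$, and the constraint does not own $v$.

**Lemma 8.** Suppose $J$ is given with a width-$w$ path decomposition in which every scope lies in a bag. Existence of a good labeling satisfying all constraints reduces in polynomial time to $\Pi$, with a path decomposition of width $w+O(1)$.

*Proof.* **Vertex deletion.** For each $v\in V(J)$, add a vertex $\bar v$ adjacent to $v$ and to $\Delta$ new leaves. Call these $\Delta+2$ vertices the star of $v$.

For each constraint with allowed set $\mathcal R$, add a clique $\{o_\tau:\tau\in\mathcal R\}$ and attach $\Delta$ leaves to each $o_\tau$. Join $o_\tau$ to $v$ if $\tau(v)=\text{delete}$. Join it to $\bar v$ if $\tau(v)=\text{keep}$ and the constraint owns $v$. Set
$$k=|V(J)|+\sum_{\text{constraints}}(|\mathcal R|-1).$$

Each star needs a deletion. If $j$ vertices of a clique are kept, then the clique and its leaves need at least
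$$|\mathcal R|-j+j(j-1)=|\mathcal R|-1+(j-1)^2$$
deletions. So a solution deletes exactly one vertex per star. In each clique it keeps exactly one $o_\tau$, together with all its leaves, and all other neighbors of this $o_\tau$ are deleted. Since a deleted $\bar v$ implies a kept $v$, the induced good labeling of $J$ satisfies the constraint through $\tau$.

Conversely, take a good labeling that satisfies all constraints. Delete $v$ if it is labeled delete, and delete $\bar v$ otherwise. In each clique keep only one witnessing $o_\tau$. Every kept $\bar v$ or $o_\tau$ then has only its leaves as kept neighbors, so this is a solution.

**Coloring.** Add a palette, which now has constant size. To *clone* a vertex $v$, add a vertex $v'$ and $2\Delta+1$ copies of $H_{\chi-1}$, completely joined to both $v$ and $v'$.

If $v$ and $v'$ had different colors, each copy would contain one of these two colors. One of $v,v'$ would then exceed its degree bound. If they have the same color, the copies can be properly colored with the other colors, creating no monochromatic edge.

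We can now forbid two kinds of events.

- To forbid "$u$ and $v$ both have color $c$", clone both, join the clones, and give one clone capacity 0 in color $c$.
- To forbid "$u$ has color 1 and $v$ has color $c$" for $c\ne1$, add a vertex $z$ with list $\{1,c\}$. Forbid that $u,z$ both have color 1, and that $z,v$ both have color $c$.

Since $\Delta\ge1$, every other pair of colors extends to the gadget without giving $u$ or $v$ a new neighbor of its own color.

For a constraint $\mathcal R$, take a tree of OR nodes, each with at most two children, whose leaves are tokens $o_\tau$ for $\tau\in\mathcal R$. Apply the construction of Lemma 7 without counters. This is possible because all $a_g\le1$. In every valid coloring some token has color 1, and any chosen token can be made the only one with color 1.

Finally, for every $\tau$, every $v$ in the scope and every $c\ne\tau(v)$, forbid "$o_\tau$ has color 1 and $v$ has color $c$". This enforces exactly the constraint.

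**Width.** Count $\bar v$ and its leaves as part of the gadget of the owner of $v$. Each gadget has constant size and attaches only to its scope and the palette. Put the palette in all bags. For each constraint, duplicate a bag containing its scope and add its gadget to the duplicate. ∎

### 4.2 From satisfiability to $\Pi$

Suppose $\Pi$ has a $(B-\varepsilon)^wn^{O(1)}$ algorithm, with $0<\varepsilon<1$.

Give the state $(\text{delete},0)$ weight 0 and every other state $(c,a)$ weight $a+1$. Among the words of $t$ states, at least $B^t/((\Delta+1)t+1)$ have the same total weight. Use such words to encode $m$-bit strings, where
$$m=\left\lfloor\log_2\frac{B^t}{(\Delta+1)t+1}\right\rfloor .$$
Since $m/t\to\log_2B$, we can fix $t$ with $m\ge1$ and $(B-\varepsilon)^{t/m}<2$.

**A program.** Let $\varphi$ be a 3-CNF without empty clauses, given with a nice path decomposition of width $w$. Scan the decomposition using $w+1$ one-bit slots. When a variable is introduced, overwrite a free slot with a guessed value. Test each clause at a bag containing its variables. This nondeterministic program has an accepting execution exactly when $\varphi$ is satisfiable.

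Group the slots into $\lceil(w+1)/m\rceil$ registers of $m$ bits. Each instruction reads and rewrites at most three registers, according to a nonempty set of allowed transitions. For each register, add an initial instruction that writes any value and a final instruction that reads any value.

**The graph $J$.** Whenever a register is written, create $t$ vertices called *wires*. Give each wire $\Delta$ *left leaves* and $\Delta$ *right leaves*. Each wire has one writer and one reader, the reader being the next instruction that touches its register.

Each instruction becomes a constraint. Its scope consists of the wires it writes with their left leaves, and the wires it reads with their right leaves. It owns all of these except the wires it reads.

For each allowed transition, encode the register contents as words of states. Allow all labelings of the scope with the following properties.

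- A wire written in state $(c,a)$ has label $c$. Unless $c=\text{delete}$, exactly $a$ of its left leaves have label $c$.
- A wire read in state $(c,a)$ has label $c$. Unless $c=\text{delete}$, exactly $\Delta-a$ of its right leaves have label $c$.

An accepting execution gives a good labeling that satisfies all constraints.

Conversely, take such a labeling and a witnessing transition for each instruction. Suppose a wire is written in state $\xi$ and read in state $\xi'$. If it is labeled delete, then $\xi=(\text{delete},0)$, because its writer owns it. Otherwise $\xi=(c,a)$ and $\xi'=(c,a')$ for the same $c$, and goodness gives $a+(\Delta-a')\le\Delta$.

In both cases, either $\xi=\xi'$ or $\xi$ has smaller weight than $\xi'$. All codewords have equal weight, so every register is read exactly as it was written. The transitions therefore form an accepting execution.

For each instruction, form a bag from its scope and the current wires of all untouched registers. These bags give a path decomposition of width at most $(t/m)w+O(1)$. By Lemma 8, we can decide $\varphi$ in time $(B-\varepsilon)^{(t/m)w}|\varphi|^{O(1)}$. Hence the pw-SETH is false.

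### 4.3 From $\Pi$ to satisfiability

Scan a nice path decomposition of $G$, keeping one state in each of $w+1$ slots. When a vertex is introduced, guess its label $c$ and store $(c,0)$. Process each edge once, at a bag containing both ends. If the ends have the same label, other than delete, increment both second components and reject if one exceeds $\Delta$. For BDD, also count deletions in binary and compare the total with $k$.

Pack each group of $t$ slots into $\lceil t\log_2B\rceil$ bits, for a constant $t$. Perform the counter operations bit by bit. The result is a nondeterministic straight-line program of polynomial length on at most
$$w'=w(\log_2B+1/t)+O(\log n)$$
bits, in which each instruction involves $O(1)$ bits.

Use a fresh Boolean variable for each written bit. Express each instruction by a constant-size 3-CNF with private auxiliary variables. The variables for the current memory, together with those of the current instruction, form a path decomposition of width at most $w'+O(1)$.

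If the pw-SETH fails with some $0<\delta<1$, this solves $\Pi$ in time $(2-\delta)^{w(\log_2B+1/t)}n^{O(1)}$. For large $t$ we have $(2-\delta)^{\log_2B+1/t}<B$. ∎

## 5. Proof of Theorem 4

For fixed $0<\eta<1$, an *$\eta$-system* has $\nu$ Boolean variables and at most $\nu^{1-\eta}$ constraints. Each constraint is an arbitrary truth table on at most $\nu^{1-\eta}$ variables.

**Proposition 9.** Satisfiability of an $\eta$-system reduces, in time $2^{O(\nu/\log\nu)}$, to BDD on a graph with $\mathrm{vc}=O(\nu/\log\nu)$.

*Proof.* Assume $\nu$ is large. Put
$$\gamma=\eta/11,\qquad r=\lceil\gamma\log_2\nu\rceil,\qquad R=2^r,\qquad C=\lceil3/\gamma\rceil.$$
Choose a prime $P\in[R^3,2R^3]$. Let $h$ be the least integer with $R^h\ge\nu^{1-\eta}$. Both $C$ and $h$ are bounded by constants.

**Step 1: arrange the variables.** Put $N=\lceil\nu/(rP^2)\rceil$. After padding, group the variables into $D=NP^2=O(\nu/\log\nu)$ *digits* of $r$ bits. Arrange the digits in an array with $N$ columns and with rows indexed by $\mathbb F_P^2$.

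Shift each row cyclically by an independent uniform amount. For a fixed constraint and column, the number of digits in that column used by the constraint is a sum of independent indicators. Its mean is at most $\nu^{1-\eta}/N\le\nu^{-\gamma}$. So it reaches $C$ with probability at most $\nu^{-\gamma C}\le\nu^{-3}$.

There are at most $\nu^2$ pairs of a constraint and a column. Hence, for some shifts, every constraint uses at most $C$ digits of each column. Find such shifts by trying all $N^{P^2}=2^{O(\nu^{6\gamma}\log\nu)}$ possibilities.

**Step 2: a zero-sum problem.** For each digit $i$ and each level $j=0,\dots,h$, create $R^j$ copies of $i$. Use coordinates $(i,j,e)$ with $j\in[h]$ and $e\in\{1,2\}$. A level-$j$ copy of $i$ with value $x\in\{0,\dots,R-1\}$ contributes

- $x^e$ to coordinate $(i,j,e)$, if $j\ge1$;
- $-Rx^e$ to coordinate $(i,j+1,e)$, if $j<h$.

The contributions sum to zero if all copies of each digit agree. Conversely, suppose they sum to zero and all level-$j$ copies of a digit equal $y$. Its level-$(j+1)$ values then satisfy $\sum x=R^{j+1}y$ and $\sum x^2=R^{j+1}y^2$, so $\sum(x-y)^2=0$. By induction from level 0, all copies agree.

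Assign to each constraint a private level-$h$ copy of every digit it uses. Form a list of the total contributions of these copies, over all values that satisfy the constraint.

Number the at most $2R^h$ copies of each digit. For each row and each number, take the unassigned copies in that row with that number. Form a list of their total contributions over all values.

The system is satisfiable exactly when one can choose a vector from each list with sum zero. There are $K=O(R^hP^2)=O(\nu^{1-4\gamma})$ lists, each of size at most $R^{\max\{N,\nu^{1-\eta}\}}$.

Call the coordinates with a fixed column, $j$ and $e$ a *plane*, and identify them with $\mathbb F_P^2$. Every listed vector has at most $C$ nonzero entries per plane. Each entry has absolute value at most $R^3\le P$.

**Step 3: make the entries bounded.** In each plane, add a coordinate for each of the $P^2$ nonvertical lines $\ell$. Define
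$$\kappa_\ell=\mathbf e_\ell-\sum_{u\in\ell}\mathbf e_u ,$$
where $\mathbf e$ denotes a unit vector. For each nonzero entry $x$ at a point $u$ of a listed vector, choose $|x|$ nonvertical lines through $u$. Replace $x\mathbf e_u$ by
$$x\mathbf e_u+\operatorname{sgn}(x)\sum_{\text{chosen }\ell}\kappa_\ell .$$
The entry at $u$ cancels, and the chosen lines meet only at $u$. So this expression has entries in $\{0,\pm1\}$. Each modified vector therefore has entries in $[-C,C]$, and it uses each $\kappa_\ell$ with a coefficient in $[-C,C]$.

For each of the $P$ slopes, add $K$ correction lists. Each consists of all sums $\sum c_\ell\kappa_\ell$ over the lines of that slope in all planes, with integer coefficients $c_\ell\in[-C,C]$. Parallel lines are disjoint, so these vectors also have entries in $[-C,C]$.

The correction lists can cancel all added terms, so an old solution gives a new one. Conversely, any new sum equals an old sum plus a combination $\sum c_\ell\kappa_\ell$. If it is zero, the line coordinates force all $c_\ell=0$, and the old sum is zero.

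We now have $K'=K(P+1)=O(\nu^{1-\gamma})$ lists in dimension $O(D)$.

**Step 4: make the entries binary.** Replace each coordinate by a group of $2C$ coordinates, encoding an entry $v$ as $1^{C+v}0^{C-v}$. Add $K'$ lists, each containing all binary vectors with exactly $C$ ones in every group. Require the chosen vectors to sum to $K'$ in every coordinate.

If this target is met, then summing over a group shows that the encoded entries sum to zero.

Conversely, suppose the encoded entries sum to zero. In each group, the deficits from the target lie in $[0,K']$ and sum to $CK'$. Write each coordinate of the group, consecutively, as often as its deficit. Deal this sequence cyclically to the $K'$ new lists. Each list receives $C$ distinct coordinates, as required.

**Step 5: the graph.** Create one vertex for each vector of each of the $2K'$ lists. Add the following vertices with *demands*.

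- For each list, add two vertices of demand 1, both adjacent to all its vectors.
- For each coordinate, add two vertices of demand $K'$. One is adjacent to the vectors having a 1 there, and the other to those having a 0.

Let $\Delta$ be the number of vertices so far. Attach leaves until each demand vertex has degree $\Delta$ plus its demand. Set the budget to $2K'$.

A solution must meet the closed neighborhoods of both demand vertices of each list. These neighborhoods are disjoint from those of the other lists. The budget therefore forces the solution to consist of exactly one vector from each list.

Such a choice is a solution exactly when it has at least $K'$ ones and at least $K'$ zeros in every coordinate. This is the target of Step 4.

The demand vertices form a vertex cover of size $O(K'+D)=O(\nu/\log\nu)$. All lists, and hence the graph, can be built in time $2^{O(\nu/\log\nu)}$. ∎

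By Proposition 9, a $\mathrm{vc}^{o(\mathrm{vc})}n^{O(1)}$ algorithm for BDD decides $\eta$-systems in time $2^{o(\nu)}$, for every fixed $\eta$. It remains to express the two problems of Theorem 4 as such systems.

For $k\times k$ Clique, encode the choice in each row by $\lceil\log_2k\rceil$ bits, so $\nu=\Theta(k\log k)$. Split the rows evenly into $\lceil k^{1/3}\rceil$ groups. For each pair of groups, require that their choices are valid and form a clique. There are $O(k^{2/3})$ constraints of arity $O(k^{2/3}\log k)$. For large $k$ this is a $\tfrac14$-system.

For a formula of size $O(\nu^{2-\varepsilon})$, assume fan-in two and $\varepsilon<1$. Repeatedly take a minimal subformula with at least $\nu^{1-\varepsilon/2}$ nodes. Replace it by a fresh variable, and add a constraint equating the two. Finally, require the remaining formula to be true. This creates $O(\nu^{1-\varepsilon/2})$ new variables and constraints, and each constraint has arity $O(\nu^{1-\varepsilon/2})$. For large $\nu$ it is an $(\varepsilon/3)$-system on $\nu+o(\nu)$ variables. This proves Theorem 4. ∎
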